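\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\RR{\mathbb R}
\def\la{\lambda}
\def\M{\mathcal M}
\def\cS{\mathcal S}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Marcinkiewicz-type multipliers by a weighted inequality]
{A weighted $L^2$ proof of the Marcinkiewicz-type spectral multiplier
theorem on product spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B15; Secondary: 42B25, 42B30, 47A60.}
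\keywords{Marcinkiewicz-type spectral multipliers, product Hardy spaces,
square functions, weighted inequalities, finite propagation speed,
restriction type estimates.}

\begin{document}

\begin{abstract}
Let $L_1$ and $L_2$ be nonnegative self-adjoint operators on doubling metric
measure spaces, with finite propagation speed and restriction type estimates.
Chen, Duong, Li, Ward and Yan proved that a Marcinkiewicz condition of order
greater than half the dimension in each variable makes $F(L_1,L_2)$ bounded
from the associated product Hardy space to $L^1$, and on a range of Lebesgue
spaces. We give a short self-contained proof, based on one weighted $L^2$
inequality. It needs no atoms, dyadic cubes, Journ\'e covering lemma or
interpolation of Hardy spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a short proof of the Marcinkiewicz-type
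spectral multiplier theorem of Chen, Duong, Li, Ward and Yan~\cite{CDLWY}.
We begin with the operators in question and the earlier literature, and then
state the theorem and describe the method.

For $i=1,2$, let $L_i$ be a nonnegative self-adjoint operator on $L^2(X_i)$,
and let $E$ be the tensor product of the two spectral resolutions. Every
bounded Borel function $F$ gives a bounded operator
\[
 F(L_1,L_2):=\int_{[0,\infty)^2}F(\la_1,\la_2)\,dE(\la_1,\la_2)
\]
on $L^2(X_1\times X_2)$. One asks how much smoothness of $F$, measured
invariantly under separate dilations of the two variables, ensures
boundedness on other spaces. Three lines of work are relevant here.

\textbf{i)} On Euclidean products, Gundy and Stein~\cite{GS} dominated
multipliers by $g^*_\la$ functions, extending the one-parameter method of
\cite[Chapter~IV]{St}. Sharp Sobolev conditions on product Hardy spaces were
obtained by Carbery and Seeger~\cite{CaSe} and by J.~Chen and Lu~\cite{CL}.

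\textbf{ii)} For general operators, Sikora~\cite{Si} treated conditions of
H\"ormander type under Gaussian bounds. For generators of symmetric
contraction semigroups, Wr\'obel~\cite{W} deduced a joint Marcinkiewicz
calculus on $L^p$ from the calculi of the individual operators, at the cost
of one derivative in each variable. Georgiadis, Kyriazis and
Petrushev~\cite{GKP} studied multipliers on product function spaces when the
heat kernels are Gaussian, H\"older continuous and Markovian.

\textbf{iii)} The theorem of~\cite{CDLWY} requires no pointwise kernel
bounds and includes the Hardy space endpoint. Its proof tests
$F(L_1,L_2)$ on product atoms, using Journ\'e's lemma. It draws on the
companion paper~\cite{CDLWY2} for the atomic decomposition, for an
interpolation theorem based on a product Calder\'on--Zygmund decomposition,
and for the identification of Hardy and Lebesgue spaces. We know of no other
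proof in this generality.

Our setting is that of~\cite{CDLWY}. Each $(X_i,d_i,\mu_i)$ is a metric space
with a Borel measure such that $\mu_i(X_i)=\infty$. The open balls
$B_i(x,r)$ have finite positive measure $V_i(x,r)$, and for some $n_i>0$,
\begin{equation}\label{doubling}
 V_i(x,\la r)\le C\la^{n_i}V_i(x,r),\qquad x\in X_i,\ r>0,\ \la\ge1.
\end{equation}
Fix a nonzero $\eta\in C_0^\infty(0,\infty)$. For $s=(s_1,s_2)$ and
$q\in\{2,\infty\}$ put
\begin{align*}
 \|G\|_{W^{s,q}}&:=\big\|(I-\partial_1^2)^{s_1/2}(I-\partial_2^2)^{s_2/2}G
   \big\|_{L^q(\RR^2)},\\
 \|F\|_{s,q}&:=\sup_{t_1,t_2>0}
   \big\|\eta(\la_1)\eta(\la_2)F(t_1\la_1,t_2\la_2)\big\|_{W^{s,q}}.
\end{align*}
If $\|F\|_{s,\infty}<\infty$, then $F$ agrees almost everywhere on
$(0,\infty)^2$ with a continuous function. As usual, when $q=\infty$ we take
$F$ to be that function there. The conditions (FS) and
$({\rm ST}^q_{p,2})$ are recalled in Section~\ref{sec:prelim}, and the Hardy
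space in Section~\ref{sec:square}.

\begin{mainresult}\label{main}
Let $q\in\{2,\infty\}$. For $i=1,2$, suppose that $X_i$ is as above, that
$L_i$ satisfies ${\rm (FS)}$ and $({\rm ST}^q_{p_i,2})$ for some
$1\le p_i<2$, and that $s_i>n_i/2$. If $F$ is a bounded Borel function with
$\|F\|_{s,q}<\infty$, then
\begin{itemize}
\item[(i)] $F(L_1,L_2)$ extends to a bounded operator from
 $H^1_{L_1,L_2}(X_1\times X_2)$ to $L^1(X_1\times X_2)$;
\item[(ii)] $F(L_1,L_2)$ is bounded on $L^p(X_1\times X_2)$ for
 $p_{\max}<p<p_{\max}'$, where $p_{\max}:=\max\{p_1,p_2\}$.
\end{itemize}
\end{mainresult}

\begin{remark}
The cases $q=2$ and $q=\infty$ contain Theorems~4.1 and~4.2 of~\cite{CDLWY},
respectively. Those theorems also impose Sobolev conditions on $F(\cdot,0)$
and $F(0,\cdot)$. These can be omitted because the hypotheses force $L_1$
and $L_2$ to be injective (Lemma~\ref{le:ST}). Injectivity was observed
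in~\cite{CDLWY2} under generalized Gaussian estimates.
\end{remark}

Our main contribution is to replace the product Hardy space machinery by
the inequality
\begin{equation}\label{intro:weighted}
 \int\frac{|F(L_1,L_2)f|^2}{\M_\theta v}\,d\mu
 \le C\int\frac{(Sf)^2}{v}\,d\mu .
\end{equation}
Here $S$ is an area function, $v$ is a weight subject to no Muckenhoupt
condition, and $\M_\theta$ is the strong maximal function formed with
$L^\theta$ means. The Cauchy--Schwarz inequality, finite propagation speed
and an integration over level sets prove \eqref{intro:weighted}, and the
strict inequalities $s_i>n_i/2$ allow some $\theta<1$. Since $\M_\theta$ is
then bounded on $L^1$, the choice $v=Sf$ gives~(i). The choice
$v=(Sf)^{2-p}$ reduces~(ii) to a one-parameter estimate for the area
function, which we also prove.

Several of the devices are old.
(a)~The general plan is the $g_\la^*$ method of~\cite{St,GS}. Using a power
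of the square function as a weight is familiar from martingale
theory~\cite{Ga} and from extrapolation~\cite{RdF}.
(b)~Lemma~\ref{le:level} is the level set argument of Chang, Wilson and
Wolff~\cite{CWW}; see~\cite{GY} for their inequality in the setting of
operators.
(c)~Localizing a multiplier by cutting its Fourier transform goes back
to~\cite{CGT}. It is combined with restriction estimates
in~\cite{COSY,CDLWY}, and Section~\ref{sec:off} is a streamlined form of
that step.
(d)~Proposition~\ref{prop:Lp} is a version of a known estimate
\cite{CDLWY2}. Its proof uses Calder\'on's device~\cite{Ca} of integrating
the reproducing formula over a half-line, within a weak type argument in
the spirit of~\cite{DM,BK}, followed by Hilbert-valued iteration as
in~\cite{FS}.

Beyond elementary real and Fourier analysis, we use only the spectral
theorem, the Marcinkiewicz interpolation theorem, and the Hardy--Littlewood
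maximal and Lebesgue differentiation theorems for doubling
measures~\cite[Chapters~1 and~2]{He}.

The paper is arranged as follows. Section~\ref{sec:prelim} records the
hypotheses and their first consequences. Section~\ref{sec:square} contains
two square function estimates, and Section~\ref{sec:off} an off-diagonal
estimate. In Section~\ref{sec:proof} we prove \eqref{intro:weighted} and
Main Result~\ref{main}. Section~\ref{sec:appl} gives an application to
$H^p$ with $p<1$.

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on the spaces,
operators, exponents and fixed auxiliary functions, and $A\approx B$ when
also $B\lesssim A$.

\section{Notation and preliminary results}\label{sec:prelim}

From now on $q\in\{2,\infty\}$ is fixed, and $X_i$ and $L_i$ are as in Main
Result~\ref{main}. Let $X:=X_1\times X_2$ and $\mu:=\mu_1\times\mu_2$. The
inner product of $L^2$ is $(f,g)$, the mean of $h$ over a set $A$ is
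$\av{h}{A}$, and $P_A$ is multiplication by $\chi_A$. For $x\in X$ and
$t\in(0,\infty)^2$ put
\[
 R(x,t):=B_1(x_1,t_1)\times B_2(x_2,t_2),\qquad V(x,t):=\mu(R(x,t)),
 \qquad \frac{dt}{t}:=\frac{dt_1\,dt_2}{t_1t_2}.
\]
Pairs are multiplied coordinatewise. Thus for $j\in\mathbb N_0^2$ we have
$2^jt=(2^{j_1}t_1,2^{j_2}t_2)$, while $j\cdot n=j_1n_1+j_2n_2$. For
functions $m$ of two variables and $\varphi$ of one variable we abbreviate
\[
 m(t\sqrt L):=m\big(t_1\sqrt{L_1},t_2\sqrt{L_2}\big),\qquad
 \varphi_t:=\varphi\big(t_1\sqrt{L_1}\big)\otimes
            \varphi\big(t_2\sqrt{L_2}\big).
\]

By \eqref{doubling}, $V(x,t)\approx V(y,t)$ when $y\in R(x,t)$. Hence
Fubini's theorem gives, for $h\ge0$ and uniformly in $t$,
\begin{equation}\label{fubini}
 \int_X\av{h}{R(x,t)}\,d\mu(x)\approx\int_X h\,d\mu .
\end{equation}
The same holds for balls in either factor. For $\theta>0$ and $v\ge0$ let
\[
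 \M_\theta v(z):=\sup_{R(x,t)\ni z}\av{v^\theta}{R(x,t)}^{1/\theta}.
\]
The operator $\M_1$ is dominated by the composition of the
Hardy--Littlewood maximal operators of the factors. Therefore
\begin{equation}\label{maximal}
 \|\M_\theta v\|_\gamma\lesssim\|v\|_\gamma,\qquad \theta<\gamma<\infty .
\end{equation}

\subsection{Finite propagation speed}

The operator $L_i$ satisfies (FS) if
\[
 \big(\cos(t\sqrt{L_i})f,g\big)=0 \leqno{\rm (FS)}
\]
whenever $f,g\in L^2(X_i)$ vanish outside two sets at distance greater than
$t>0$. In~\cite{CDLWY} this is required for continuous functions supported
in suitably separated balls. That version implies the present one: cut $f$
and $g$ into countably many pieces of small diameter and approximate each
piece in $L^2$.

\begin{lemma}\label{le:FS}
Let $m$ be a continuous function on $\RR^2$, even in each variable, whose
Fourier transform is integrable and supported in
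$[-a_1,a_1]\times[-a_2,a_2]$. Then for $x\in X$ and $r,t\in(0,\infty)^2$,
\[
 P_{R(x,r)}\,m(t\sqrt L)=P_{R(x,r)}\,m(t\sqrt L)\,P_{R(x,r+at)}.
\]
The corresponding statement holds on each factor.
\end{lemma}

\begin{proof}
By Fourier inversion, $m(t\sqrt L)$ is a superposition of the operators
$\cos(\tau_1t_1\sqrt{L_1})\otimes\cos(\tau_2t_2\sqrt{L_2})$ with
$|\tau_i|\le a_i$. Each of these has the stated property by (FS).
\end{proof}

Fix once and for all a real even Schwartz function $\psi$ on $\RR$ with
\[
 \operatorname{supp}\widehat\psi\subset[-1,1],\qquad \psi(0)=0,\qquad
 \int_0^\infty\psi(\la)^2\,\frac{d\la}{\la}=1 .
\]

\subsection{Restriction type estimates}

The operator $L_i$ satisfies the condition $({\rm ST}^q_{p,2})$
of~\cite{COSY} if
\[
 \big\|h(\sqrt{L_i})P_{B_i(x,r)}\big\|_{p\to2}
 \le C\Big(\frac{(\rho r)^{n_i}}{V_i(x,r)}\Big)^{1/p-1/2}
 \|h(\rho\,\cdot)\|_{q}
 \leqno{({\rm ST}^q_{p,2})}
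\]
for all $\rho>0$, all Borel functions $h$ supported in $[0,\rho]$, all
$x\in X_i$ and all $r\ge1/\rho$.

\begin{lemma}\label{le:ST}
If $B\subset X_i$ is a ball of radius $r$ and $h$ is a bounded Borel
function, then
\begin{equation}\label{ST}
 \big\|h(r\sqrt{L_i})P_B\big\|_{p_i\to2}
 \lesssim\mu_i(B)^{1/2-1/p_i}\big\|(1+\la)^{n_i}h\big\|_{L^q(0,\infty)} .
\end{equation}
Moreover, $L_i$ is injective.
\end{lemma}

\begin{proof}
Let $h_0:=h\chi_{[0,1]}$ and $h_k:=h\chi_{(2^{k-1},2^k]}$ for $k\ge1$.
Taking $\rho=2^k/r$ in $({\rm ST}^q_{p_i,2})$, we bound the contribution of
$h_k$ by $C\mu_i(B)^{1/2-1/p_i}2^{kn_i/2}\|h_k\|_q$. Summing over $k$ gives
\eqref{ST}.

If $f\in L^2(X_i)$ has bounded support and $r$ is large, the projection of
$f$ onto the kernel of $L_i$ has norm at most
\[
 \big\|\chi_{[0,1]}(r\sqrt{L_i})f\big\|_2
 \lesssim V_i(x,r)^{1/2-1/p_i}\|f\|_{p_i},
\]
where $x$ is any fixed point. This tends to $0$ as $r\to\infty$, since
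$\mu_i(X_i)=\infty$. Such functions $f$ are dense, so the kernel is trivial.
\end{proof}

In particular $E$ is carried by $(0,\infty)^2$, and
\begin{equation}\label{plancherel}
 \int_{(0,\infty)^2}\|\psi_tg\|_2^2\,\frac{dt}{t}=\|g\|_2^2,
 \qquad g\in L^2(X).
\end{equation}

\section{Square functions and the Hardy space}\label{sec:square}

Throughout, $\varphi$ denotes one of the two functions $\la^2e^{-\la^2}$
and $\psi(\la)$. The corresponding area function of $f\in L^2(X)$ is
\[
 S_\varphi f(x):=\Big(\int_{(0,\infty)^2}\av{|\varphi_tf|^2}{R(x,t)}\,
 \frac{dt}{t}\Big)^{1/2}.
\]

\begin{definition}\label{def:hardy}
Let $\varphi(\la)=\la^2e^{-\la^2}$ and $0<p\le2$. The Hardy space
$H^p_{L_1,L_2}(X)$ is the completion of
$\{f\in L^2(X):S_\varphi f\in L^p(X)\}$ for the (quasi-)norm
$\|S_\varphi f\|_p$.
\end{definition}

For $1\le p\le 2$ this is the space of~\cite{CDLWY}. We need nothing about
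it beyond the definition.

\subsection{A weighted estimate}

\begin{lemma}\label{le:level}
Let $w(y,t)$ and $W(z)$ be nonnegative measurable functions such that
$w(y,t)\le W(z)$ whenever $z\in R(y,2t)$. Then for $g\in L^2(X)$,
\[
 \iint|\psi_tg(y)|^2\,w(y,t)\,d\mu(y)\frac{dt}{t}\le\int_X|g|^2\,W\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\alpha>0$ and $A:=\{W>\alpha\}$. If $w(y,t)>\alpha$, then
$R(y,2t)\subset A$, so Lemma~\ref{le:FS} gives $\psi_tg=\psi_tP_Ag$ almost
everywhere on $R(y,t)$. For fixed $t$, countably many of these rectangles
cover $\{w(\cdot,t)>\alpha\}$, because $X$ is separable. By
\eqref{plancherel},
\[
 \iint_{\{w>\alpha\}}|\psi_tg|^2\,d\mu\frac{dt}{t}
 \le\int\|\psi_tP_Ag\|_2^2\,\frac{dt}{t}=\int_{\{W>\alpha\}}|g|^2\,d\mu .
\]
Now integrate with respect to $\alpha$.
\end{proof}

\subsection{An estimate on Lebesgue spaces}

The next proposition is needed only for part~(ii) of Main
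Result~\ref{main}.

\begin{prop}\label{prop:Lp}
If $p_{\max}<p\le2$, then $\|S_\psi f\|_p\lesssim\|f\|_p$ for all
$f\in L^p(X)\cap L^2(X)$.
\end{prop}

\begin{proof}
In Steps~1 and~2 we work on a single factor. We drop the index $i$ from
$X_i$, $\mu_i$, $d_i$ and $L_i$, and write $p_0$ for $p_i$. Functions take
values in a separable Hilbert space $H$ with norm $|\cdot|$, and operators
act coordinatewise. Since $p_0\le2$, Minkowski's inequality extends
\eqref{ST} to such functions. We shall show that
\[
 \cS f(x):=\Big(\int_0^\infty\av{|\psi(t\sqrt L)f|^2}{B(x,t)}\,
 \frac{dt}{t}\Big)^{1/2}
\]
defines an operator bounded from $L^p(X;H)$ to $L^p(X)$ for $p_0<p\le2$,
uniformly in $H$. The case $p=2$ follows from \eqref{fubini} and the
spectral theorem. By interpolation, it suffices to prove weak type
$(p_0,p_0)$.

\smallskip\noindent\textbf{Step 1: a local estimate.}
The function $\Theta(\la):=\int_\la^\infty\psi(\tau)^2\,d\tau/\tau$ is
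nonnegative, bounded and rapidly decreasing on $[0,\infty)$, and
\[
 \Theta_r:=\Theta(r\sqrt L)=\int_r^\infty\psi(t\sqrt L)^2\,\frac{dt}{t}
 =I-\int_0^r\psi(t\sqrt L)^2\,\frac{dt}{t}.
\]
Let $B:=B(x,3r)$. The last expression and Lemma~\ref{le:FS} show that
$\Theta_ru=\Theta_rP_Bu$ on $B(x,r)$. Apply \eqref{ST} to
$h(\la)=\Theta(\la/3)^{1/2}$ and compose the resulting operator with its
adjoint. This gives
$\|P_B\Theta_rP_B\|_{p_0\to p_0'}\lesssim\mu(B)^{1-2/p_0}$. By H\"older's
inequality, for $u,b\in L^2(X;H)$,
\begin{equation}\label{local}
 \av{|\Theta_ru|\,|b|}{B(x,r)}
 \lesssim\av{|u|^{p_0}}{B(x,3r)}^{1/p_0}\av{|b|^{p_0}}{B(x,r)}^{1/p_0}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the weak type estimate.}
Let $f\in L^{p_0}\cap L^2$ and $\alpha>0$. Let $\Omega$ be the union of all
balls on which the mean of $|f|^{p_0}$ exceeds $\alpha^{p_0}$. Then $\Omega$
is open, $\mu(\Omega)\lesssim\alpha^{-p_0}\|f\|_{p_0}^{p_0}$, and
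$|f|\le\alpha$ almost everywhere on the nonempty set $\Omega^c$. Thus
$\|\cS(P_{\Omega^c}f)\|_2^2\lesssim\alpha^{2-p_0}\|f\|_{p_0}^{p_0}$. By
Chebyshev's inequality, it remains to show that
\begin{equation}\label{bad}
 \int_{\Omega^c}\cS(P_\Omega f)^2\,d\mu\lesssim\alpha^2\mu(\Omega).
\end{equation}
Put $\delta(x):=d(x,\Omega^c)$ and
$b_k:=f\chi_{\{2^{k+1}\le\delta<2^{k+2}\}}$, so that
$P_\Omega f=\sum_{k\in\mathbb Z}b_k$ in $L^2$. As $\cS$ is bounded on $L^2$,
we may replace $P_\Omega f$ by a finite partial sum $b$ of this series. All
sums below run over its indices.

If $x\in\Omega^c$, then $\delta<2t$ on $B(x,2t)$, so $b_k$ vanishes there
unless $2^k<t$. Lemma~\ref{le:FS} and \eqref{fubini} therefore give
\begin{align*}
 \int_{\Omega^c}(\cS b)^2\,d\mu
 &\lesssim\int_0^\infty\Big\|\psi(t\sqrt L)\sum_{2^k<t}b_k\Big\|_2^2\,
   \frac{dt}{t}\\
 &=\sum_{k,l}\big(\Theta_{2^{\max\{k,l\}}}b_l,b_k\big)
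 =\operatorname{Re}\sum_k\big(\Theta_{2^k}u_k,b_k\big),
\end{align*}
where $u_k:=b_k+2\sum_{l<k}b_l$ satisfies $|u_k|\le2|f|$. By \eqref{fubini}
and \eqref{local},
\[
 \big|\big(\Theta_{2^k}u_k,b_k\big)\big|\lesssim
 \int_X\av{|f|^{p_0}}{B(x,3\cdot2^k)}^{1/p_0}
       \av{|b_k|^{p_0}}{B(x,2^k)}^{1/p_0}\,d\mu(x).
\]
The integrand vanishes unless $2^k<\delta(x)<5\cdot2^k$. For such $x$ the
ball $B(x,5\cdot2^k)$ meets $\Omega^c$, so the integrand is
$\lesssim\alpha^2$. The sets $\{2^k<\delta<5\cdot2^k\}$ lie in $\Omega$, and
no point belongs to more than three of them. Summing over $k$ proves
\eqref{bad}.

\smallskip\noindent\textbf{Step 3: iteration.}
Return to the product, and write $\cS_i$ for the operator $\cS$ on $X_i$.
Fix $x_2$, and let $H$ be the $L^2$ space of the cone
$\{(y_2,t_2):d_2(x_2,y_2)<t_2\}$ with measure
$d\mu_2(y_2)\,dt_2/(t_2V_2(x_2,t_2))$. Define an $H$-valued function on
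$X_1$ by
\[
 h(y_1)(y_2,t_2):=\big(I\otimes\psi(t_2\sqrt{L_2})\big)f(y_1,y_2).
\]
Then $|h(y_1)|=\cS_2[f(y_1,\cdot)](x_2)$. So for almost every $x_2$ we have
$h\in L^2(X_1;H)$ and $S_\psi f(\cdot,x_2)=\cS_1h$. The bounds for $\cS_1$
and $\cS_2$ now yield
\[
 \|S_\psi f\|_p^p\lesssim
 \int_X\big(\cS_2[f(x_1,\cdot)](x_2)\big)^p\,d\mu(x)\lesssim\|f\|_p^p .
 \qedhere
\]
\end{proof}

\section{An off-diagonal estimate for multivariable multipliers}
\label{sec:off}

The following lemma is the only point at which the cases $q=2$ and
$q=\infty$ require different arguments. In it, $\|m\|_\infty$ means the
supremum of $|m|$.

\begin{lemma}\label{le:two}
For every bounded Borel function $m$ on $\RR^2$, every $x\in X$ and every
$t\in(0,\infty)^2$,
\[
 \big\|P_{R(x,t)}\,m(t\sqrt L)\psi_t\big\|_{2\to2}\lesssim\|m\|_q .
\]
\end{lemma}

\begin{proof}
For $q=\infty$ this follows from the spectral theorem. Let $q=2$. By
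\eqref{ST} and H\"older's inequality, for Borel sets $A_i\subset\RR$,
\[
 \big\|(\chi_{A_i}\psi)(t_i\sqrt{L_i})P_{B_i(x_i,t_i)}\big\|_{2\to2}
 \lesssim|A_i|^{1/2}.
\]
Let $u\in L^2(X)$ have norm one and vanish outside $R(x,t)$, and consider
the measure $\nu(A):=\|\chi_A(t\sqrt L)\psi_tu\|_2^2$ on $\RR^2$. The norm
of a tensor product of Hilbert space operators is the product of their
norms, so $\nu(A_1\times A_2)\lesssim|A_1||A_2|$. Covering by rectangles,
we get $\nu(A)\lesssim|A|$ for every Borel set $A$. Hence
$\|\overline m(t\sqrt L)\psi_tu\|_2^2=\int|m|^2\,d\nu\lesssim\|m\|_2^2$.
Taking adjoints finishes the proof.
\end{proof}

\begin{prop}\label{prop:off}
Fix $s_1,s_2>0$ and an even function
$\zeta\in C_0^\infty(\RR\setminus\{0\})$. Let $G\in W^{s,q}$ be a bounded
Borel function, continuous if $q=\infty$, and put
$m(\la):=\zeta(\la_1)\zeta(\la_2)G(\la_1^2,\la_2^2)$. Then for all $x$, $t$
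and $u\in L^2(X)$,
\[
 \big\|m(t\sqrt L)\psi_tu\big\|_{L^2(R(x,t))}
 \lesssim\|G\|_{W^{s,q}}\sum_{j\in\mathbb N_0^2}2^{-j\cdot s}\,
 \|u\|_{L^2(R(x,3\cdot2^jt))}.
\]
\end{prop}

\begin{proof}
Let $I=\sum_{k\ge0}\Delta_k$ be a standard smooth inhomogeneous
Littlewood--Paley decomposition on $\RR$, the symbol of $\Delta_k$ being
even and supported in $[-2^k,2^k]$. Put
$J_\sigma:=(I-\partial^2)^{-\sigma/2}$ for $\sigma>0$, and
$Uh(\la):=\zeta(\la)h(\la^2)$. For an integer $N\ge0$ write
$\|h\|_{(N)}:=\sum_{a\le N}\|h^{(a)}\|_q$. Bernstein's inequalities and the
chain rule give
\begin{gather*}
 \|\Delta_kh\|_q\lesssim2^{-kN}\|h\|_{(N)},\qquad
 \|Uh\|_{(N)}\lesssim\|h\|_{(N)},\\
 \|\Delta_lJ_\sigma h\|_{(N)}\lesssim2^{l(N-\sigma)}\|h\|_q .
\end{gather*}
Thus $\|\Delta_kU\Delta_lJ_\sigma\|_{q\to q}\lesssim2^{-l\sigma}2^{(l-k)N}$.
Sum over $l$, using $N=0$ for $l>k$ and a fixed $N>\sigma$ for $l\le k$, to
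obtain $\|\Delta_kUJ_\sigma\|_{q\to q}\lesssim2^{-k\sigma}$.

Now $m=(UJ_{s_1}\otimes UJ_{s_2})G_0$ with $\|G_0\|_q=\|G\|_{W^{s,q}}$.
Applying the last bound in each variable in turn, we see that
$m_j:=(\Delta_{j_1}\otimes\Delta_{j_2})m$ satisfies
\[
 \|m_j\|_q\lesssim2^{-j\cdot s}\|G\|_{W^{s,q}} .
\]
The series $\sum_jm_j$ converges to $m$ in $L^q$, and uniformly if
$q=\infty$. By Lemma~\ref{le:two} we may therefore estimate it term by
term. Each $m_j$ is even in both variables, and the Fourier transform of
$m_j\cdot(\psi\otimes\psi)$ is bounded and supported where
$|\tau_i|\le2^{j_i}+1$. So Lemmas~\ref{le:FS} and~\ref{le:two} give
\[
 \big\|m_j(t\sqrt L)\psi_tu\big\|_{L^2(R(x,t))}
 \lesssim\|m_j\|_q\,\|u\|_{L^2(R(x,3\cdot2^jt))}.\qedhere
\]
\end{proof}

\section{A weighted multiplier theorem and the proof of Main
Result~\ref{main}}\label{sec:proof}

\begin{theorem}\label{th:weighted}
Let $0<\theta\le1$ and $s_i>n_i/(2\theta)$ for $i=1,2$, and let $F$ be a
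bounded Borel function with $\|F\|_{s,q}\le1$. Let $v$ be a strictly
positive function in $L^\gamma(X)$ for some $\theta<\gamma<\infty$. Then for
all $f\in L^2(X)$,
\[
 \int_X\frac{|F(L_1,L_2)f|^2}{\M_\theta v}\,d\mu
 \lesssim\int_X\frac{(S_\varphi f)^2}{v}\,d\mu ,
\]
with a constant independent of $v$.
\end{theorem}

\begin{proof}
The function $\varphi\psi^2$ is real analytic and has isolated zeros. Hence
we can choose an even $\zeta\in C_0^\infty(\RR\setminus\{0\})$ with
\[
 \int_0^\infty\zeta(\la)\eta(\la^2)\varphi(\la)\psi(\la)^2\,
 \frac{d\la}{\la}=1 .
\]
For $t\in(0,\infty)^2$ put
\[
 m^t(\la):=\zeta(\la_1)\zeta(\la_2)\,\eta(\la_1^2)\eta(\la_2^2)\,
 F(\la_1^2/t_1^2,\la_2^2/t_2^2),
\]
and let $T_t$ be the adjoint of $m^t(t\sqrt L)\psi_t$. Complex conjugation
preserves the $W^{s,q}$ norm, so Proposition~\ref{prop:off} gives
\begin{equation}\label{off}
 \|T_tu\|_{L^2(R(x,t))}\lesssim
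 \sum_j2^{-j\cdot s}\|u\|_{L^2(R(x,3\cdot2^jt))}.
\end{equation}
For $\la\in(0,\infty)^2$ we have, with absolute convergence uniform in
$\la$,
\[
 F(\la_1^2,\la_2^2)=\int m^t(t\la)\,(\varphi\psi^2)(t_1\la_1)\,
 (\varphi\psi^2)(t_2\la_2)\,\frac{dt}{t}.
\]
Since $E$ is carried by $(0,\infty)^2$, it follows that for $g\in L^2(X)$,
\[
 \big(F(L_1,L_2)f,g\big)=\int\big(\varphi_tf,\,T_t\psi_tg\big)\,\frac{dt}{t}.
\]
Set $w(y,t):=\av{v^\theta}{R(y,t)}^{1/\theta}$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{CS}
 \big|\big(F(L_1,L_2)f,g\big)\big|^2\le
 \iint\frac{|\varphi_tf|^2}{w}\,d\mu\frac{dt}{t}\ \cdot
 \iint|T_t\psi_tg|^2\,w\,d\mu\frac{dt}{t}
 =:{\rm (I)}\cdot{\rm (II)}.
\end{equation}

\smallskip\noindent\textbf{Estimate of (I).}
Jensen's inequality gives $1/w(y,t)\le\av{1/v}{R(y,t)}$. By Fubini's theorem
and doubling,
\begin{equation}\label{I}
 {\rm (I)}\lesssim\int_X\frac{(S_\varphi f)^2}{v}\,d\mu .
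\end{equation}

\smallskip\noindent\textbf{Estimate of (II).}
If $y\in R(x,t)$, then $w(y,t)\lesssim w(x,2t)$. So \eqref{fubini} gives
\[
 {\rm (II)}\lesssim\iint\|T_t\psi_tg\|_{L^2(R(x,t))}^2\,
 \frac{w(x,2t)}{V(x,t)}\,d\mu(x)\frac{dt}{t}.
\]
Inserting \eqref{off} and using Minkowski's inequality and Fubini's theorem,
we get
\begin{equation}\label{II}
 {\rm (II)}^{1/2}\lesssim\sum_j2^{-j\cdot s}
 \Big(\iint|\psi_tg(y)|^2\,w_j(y,t)\,d\mu(y)\frac{dt}{t}\Big)^{1/2},
\end{equation}
where
\[
 w_j(y,t):=\int_{R(y,3\cdot2^jt)}\frac{w(x,2t)}{V(x,t)}\,d\mu(x).
\]
To estimate $w_j(y,t)$, let $R':=R(y,5\cdot2^jt)$ and
$A:=2^{j\cdot n}\av{v^\theta}{R'}$. For $x\in R(y,3\cdot2^jt)$ we have
$R(x,2t)\subset R'\subset R(x,8\cdot2^jt)$. Consequently
\[
 \frac1{V(x,t)}\lesssim\frac{2^{j\cdot n}}{\mu(R')}
 \qquad\text{and}\qquad
 w(x,2t)^\theta=\av{v^\theta\chi_{R'}}{R(x,2t)}\lesssim A .
\]
Writing $w=w^{1-\theta}w^\theta$ and using \eqref{fubini}, we find
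\[
 w_j(y,t)\lesssim A^{1/\theta-1}\,\frac{2^{j\cdot n}}{\mu(R')}
 \int_X\av{v^\theta\chi_{R'}}{R(x,2t)}\,d\mu(x)\approx A^{1/\theta}.
\]
Since $R(y,2t)\subset R'$, this shows that
$w_j(y,t)\lesssim2^{j\cdot n/\theta}\M_\theta v(z)$ for every
$z\in R(y,2t)$. Lemma~\ref{le:level} now applies to each term of
\eqref{II}. As $s_i>n_i/(2\theta)$, we conclude that
\begin{equation}\label{IIfinal}
 {\rm (II)}\lesssim
 \Big(\sum_j2^{-j\cdot s+j\cdot n/(2\theta)}\Big)^2
 \int_X|g|^2\M_\theta v\,d\mu\lesssim\int_X|g|^2\M_\theta v\,d\mu .
\end{equation}

\smallskip
Finally, take $g:=F(L_1,L_2)f/(\M_\theta v+\varepsilon)\in L^2(X)$ with
$\varepsilon>0$. Then
\[
 \int_X|g|^2\M_\theta v\,d\mu\le\big(F(L_1,L_2)f,g\big)
 =\int_X\frac{|F(L_1,L_2)f|^2}{\M_\theta v+\varepsilon}\,d\mu<\infty .
\]
By \eqref{CS}, \eqref{I} and \eqref{IIfinal}, the last integral is
$\lesssim\int_X(S_\varphi f)^2v^{-1}\,d\mu$. Let $\varepsilon\to0$.
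\end{proof}

\begin{proof}[Proof of Main Result~\ref{main}]
We may assume that $\|F\|_{s,q}\le1$. Let $1\le p<2$ and
$\gamma:=p/(2-p)\ge1$. Choose $\theta<1$ with $s_i>n_i/(2\theta)$ for
$i=1,2$. Suppose that $f\in L^2(X)$ and $S_\varphi f\in L^p(X)$. Take any
$h\in L^p(X)$ with $h>S_\varphi f$, and put $v:=h^{2-p}\in L^\gamma(X)$.
H\"older's inequality, \eqref{maximal} and Theorem~\ref{th:weighted} give
\[
 \|F(L_1,L_2)f\|_p^2
 \le\|\M_\theta v\|_\gamma\int_X\frac{|F(L_1,L_2)f|^2}{\M_\theta v}\,d\mu
 \lesssim\|h\|_p^{2-p}\,\|h\|_p^p .
\]
Taking the infimum over $h$, we obtain
\begin{equation}\label{final}
 \|F(L_1,L_2)f\|_p\lesssim\|S_\varphi f\|_p .
\end{equation}
With $p=1$ and $\varphi(\la)=\la^2e^{-\la^2}$, this is~(i), by
Definition~\ref{def:hardy}. With $\varphi=\psi$, it combines with
Proposition~\ref{prop:Lp} to give~(ii) for $p_{\max}<p<2$. The case $p=2$
is the spectral theorem, and the range $2<p<p_{\max}'$ follows by applying
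the result to $\overline F$ and taking adjoints.
\end{proof}

\section{An application to exponents below one}\label{sec:appl}

Theorem~\ref{th:weighted} also covers $p<1$, a range not treated
in~\cite{CDLWY}. The smoothness threshold is the one known for Euclidean
Fourier multipliers~\cite{CaSe,CL} and for a single operator~\cite{DY}.

\begin{corollary}
Let $X_i$ and $L_i$ be as in Main Result~\ref{main}, let $0<p<1$, and let
$s_i>n_i(1/p-1/2)$ for $i=1,2$. If $F$ is a bounded Borel function with
$\|F\|_{s,q}<\infty$, then $F(L_1,L_2)$ extends to a bounded operator from
$H^p_{L_1,L_2}(X)$ to $L^p(X)$.
\end{corollary}

\begin{proof}
Here $\gamma=p/(2-p)<1$, and the hypothesis says that $s_i>n_i/(2\gamma)$.
Choose $\theta<\gamma$ with $s_i>n_i/(2\theta)$ for $i=1,2$. The derivation
of \eqref{final} then applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} S. Blunck and P.C. Kunstmann, Calder\'on--Zygmund theory for
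non-integral operators and the $H^\infty$ functional calculus,
{\it Rev. Mat. Iberoamericana} {\bf 19} (2003), 919--942.

\bibitem{Ca} A.P. Calder\'on, An atomic decomposition of distributions in
parabolic $H^p$ spaces, {\it Adv. Math.} {\bf 25} (1977), 216--225.

\bibitem{CaSe} A. Carbery and A. Seeger, $H^p$- and $L^p$-variants of
multiparameter Calder\'on--Zygmund theory, {\it Trans. Amer. Math. Soc.}
{\bf 334} (1992), 719--747.

\bibitem{CWW} S.-Y.A. Chang, J.M. Wilson and T.H. Wolff, Some weighted norm
inequalities concerning the Schr\"odinger operators, {\it Comment. Math.
Helv.} {\bf 60} (1985), 217--246.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed,
kernel estimates for functions of the Laplace operator, and the geometry of
complete Riemannian manifolds, {\it J. Differential Geom.} {\bf 17} (1982),
15--53.

\bibitem{CL} J. Chen and G. Lu, H\"ormander type theorem on bi-parameter
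Hardy spaces for bi-parameter Fourier multipliers with optimal smoothness,
{\it Rev. Mat. Iberoam.} {\bf 34} (2018), 1541--1561.

\bibitem{CDLWY} P. Chen, X.T. Duong, J. Li, L.A. Ward and L.X. Yan,
Marcinkiewicz-type spectral multipliers on Hardy and Lebesgue spaces on
product spaces of homogeneous type, arXiv:1512.01607 (2015).

\bibitem{CDLWY2} P. Chen, X.T. Duong, J. Li, L.A. Ward and L.X. Yan, Product
Hardy spaces associated to operators with heat kernel bounds on spaces of
homogeneous type, arXiv:1510.02559 (2015).

\bibitem{COSY} P. Chen, E.M. Ouhabaz, A. Sikora and L.X. Yan, Restriction
estimates, sharp spectral multipliers and endpoint estimates for
Bochner--Riesz means, {\it J. Anal. Math.} {\bf 129} (2016), 219--283.

\bibitem{DM} X.T. Duong and A. McIntosh, Singular integral operators with
non-smooth kernels on irregular domains, {\it Rev. Mat. Iberoamericana}
{\bf 15} (1999), 233--265.

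\bibitem{DY} X.T. Duong and L.X. Yan, Spectral multipliers for Hardy spaces
associated to non-negative self-adjoint operators satisfying Davies--Gaffney
estimates, {\it J. Math. Soc. Japan} {\bf 63} (2011), 295--319.

\bibitem{FS} R. Fefferman and E.M. Stein, Singular integrals on product
spaces, {\it Adv. Math.} {\bf 45} (1982), 117--143.

\bibitem{Ga} A.M. Garsia, {\it Martingale inequalities: Seminar notes on
recent progress}, W.A. Benjamin, Reading, MA, 1973.

\bibitem{GKP} A.G. Georgiadis, G. Kyriazis and P. Petrushev, Spaces of
distributions on product metric spaces associated with operators,
arXiv:2312.16718.

\bibitem{GY} R. Gong and L.X. Yan, Weighted $L^p$ estimates for the area
integral associated to self-adjoint operators, arXiv:1109.1662 (2011).

\bibitem{GS} R. Gundy and E.M. Stein, $H^p$ theory for the poly-disc,
{\it Proc. Nat. Acad. Sci. USA} {\bf 76} (1979), 1026--1029.

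\bibitem{He} J. Heinonen, {\it Lectures on analysis on metric spaces},
Springer-Verlag, New York, 2001.

\bibitem{RdF} J.L. Rubio de Francia, Factorization theory and $A_p$ weights,
{\it Amer. J. Math.} {\bf 106} (1984), 533--547.

\bibitem{Si} A. Sikora, Multivariable spectral multipliers and analysis of
quasielliptic operators on fractals, {\it Indiana Univ. Math. J.} {\bf 58}
(2009), 317--334.

\bibitem{St} E.M. Stein, {\it Singular integrals and differentiability
properties of functions}, Princeton Univ. Press, Princeton, NJ, 1970.

\bibitem{W} B. Wr\'obel, Joint spectral multipliers for mixed systems of
operators, arXiv:1503.05393 (2015).

\end{thebibliography}
\end{document}
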